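\documentclass{article}
\usepackage[hmargin = 3.7 cm,vmargin = 3.7 cm]{geometry}
\usepackage{amsmath}
\newcommand{\bC}{{\bf C}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\oz}{\overline{z}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\vol}{{\rm vol}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\begin{document}

\title{The second variation of the Fefferman volume at the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A strongly pseudoconvex hypersurface $M\subset\bC^{n}$ carries a natural volume form, introduced by Fefferman \cite[p.~259]{kn:F}. If $M$ has total volume $A$ and encloses a domain of volume $V$, the ratio $R=A/V^{n/(n+1)}$ is a complex analogue of the affine isoperimetric ratio. The main result of Donaldson and Lehmann \cite[Section 3]{kn:DL} determines the second variation of $R$ at the round sphere. On non-constant spherical harmonics of bidegree $(p,q)$ it is a positive multiple of $-(p-1)(q-1)(p+n)(q+n)$. This note gives a short, self-contained proof of that result in all dimensions $n\geq 2$, with the exact constant.

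The case $n=2$ was treated earlier by Barrett and Hammond \cite[Section 4.2]{kn:BH}, who calculate the volume form in a global frame on $S^{3}$, expand it to second order and integrate by parts several times. For general $n$, Donaldson and Lehmann outline an expansion which leaves four unknown coefficients. They find the ratios of these from the invariance of $R$ under volume-preserving holomorphic maps, and return to the expansion for the overall factor. The proof here needs neither the second-order expansion of the volume form nor the holomorphic invariance. In the first section we write the volume form as a weighted geometric mean of two densities, and in the second we linearise the one which involves derivatives. To second order, the integral of a geometric mean depends only on the linearisations of its factors and on their total masses. One mass is the enclosed volume, which cancels in $R$. In the third section we see that the other comes from a symmetric multilinear form, defined by integration over a Hopf manifold, so its expansion is given by the binomial theorem. This completes the proof. The fourth section is a supplement on circle-invariant hypersurfaces.

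Several of the ingredients are known. The description of the volume form as a geometric mean is in \cite{kn:DL}. H\"older's inequality is applied to circle-invariant hypersurfaces in both \cite{kn:BH} and \cite{kn:DL}, and to perturbations of the Heisenberg group in \cite{kn:BH}; our argument amounts to keeping the leading term of the defect in that inequality. The expression of the second variation as a difference of two squares appears, for $n=2$, at the end of the calculation in \cite{kn:BH}. The symmetry argument is modelled on the familiar one for the Monge--Amp\`ere energy in K\"ahler geometry, and the passage from pseudoconvex hypersurfaces to Hopf manifolds is used for other purposes by Ornea and Verbitsky \cite{kn:OV}.

\section{The volume form of a radial graph}

Let $n\geq 2$, let $\mu$ be the Euclidean volume form on $\bC^{n}$ and write $z_{a}=x_{a}+iy_{a}$. We put $d^{c}=i(\db-\partial)$, so that $d^{c}x_{a}=dy_{a}$, $d^{c}y_{a}=-dx_{a}$ and $dd^{c}=2i\partial\db$. By a {\it pseudoconvex hypersurface} we mean the smooth boundary $M$ of a bounded, strongly pseudoconvex domain $\Omega$. Choose a defining function $F$ near $M$, negative on the side of $\Omega$, and a vector field $w$ along $M$ with $dF(w)=1$. The volume form $\nu$ of $M$ is given by
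\begin{equation}\label{eq:def}
dF\wedge d^{c}F\wedge (dd^{c}F)^{n-1}=2^{n-1}(n-1)!\ g\,\mu\ ,\qquad \nu=g^{\frac{1}{n+1}}\ (i_{w}\mu)\vert_{M}.
\end{equation}
Replacing $F$ by $hF$, with $h>0$, multiplies $g$ by $h^{n+1}$ along $M$ and $(i_{w}\mu)\vert_{M}$ by $h^{-1}$, so $\nu$ is well defined. It is the form of \cite{kn:F} and \cite{kn:DL}, up to a dimensional constant which cancels in all the results below. We set
$$ A(M)=\int_{M}\nu\ ,\qquad V(M)=\int_{\Omega}\mu\ ,\qquad R(M)=A(M)\,V(M)^{-\frac{n}{n+1}}. $$

Let $S$ be the unit sphere, with its usual volume form $\vol$. We write $\langle u\rangle$ for the {\it mean value} of a function $u$ on $S$, and $\Vert u\Vert^{2}=\langle \vert u\vert^{2}\rangle$. The function $s=\log\vert z\vert$ identifies $\bC^{n}\setminus\{0\}$ with $\bR\times S$, and then $\mu=e^{2ns}ds\wedge\vol$. Functions on $S$ will be regarded as functions on $\bC^{n}\setminus\{0\}$ which are independent of $s$. Let $v$ be the generator of the action $z\mapsto e^{it}z$, and put
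$$ \theta=d^{c}s\ ,\qquad \omega=dd^{c}s\ ,\qquad \sigma=ds\wedge\theta\wedge\omega^{n-1}. $$
These objects are invariant under dilations and under $U(n)$, so pointwise identities can be checked at $N=(0,\dots,0,1)$. There we have
\begin{equation}\label{eq:pole}
ds=dx_{n}\ ,\qquad \theta=dy_{n}\ ,\qquad \omega=2\sum_{a<n}dx_{a}\wedge dy_{a}\ ,\qquad v=\frac{\partial}{\partial y_{n}}.
\end{equation}
In particular $\sigma=2^{n-1}(n-1)!\ e^{-2ns}\mu$.

For a smooth real function $f$ on $S$, let $M_{f}$ be the radial graph $\{s=f\}$. Every hypersurface $C^{1}$-close to $S$ has this form. Taking $F=s-f$, we define $J_{f}$ and $K_{f}$ by
\begin{equation}\label{eq:J}
dF\wedge d^{c}F\wedge (dd^{c}F)^{n-1}=J_{f}\,\sigma\ ,\qquad K_{f}=e^{2nf}.
\end{equation}
Since $dF$ is invariant under dilations, $J_{f}$ is a function on $S$.

\begin{lem}\label{lem:ratio}
If $M_{f}$ is pseudoconvex then
$$ \frac{R(M_{f})}{R(S)}=\langle J_{f}\rangle^{\frac{1}{n+1}}\ \left\langle j^{\frac{1}{n+1}}\,k^{\frac{n}{n+1}}\right\rangle, \qquad\text{where}\quad j=\frac{J_{f}}{\langle J_{f}\rangle}\ ,\quad k=\frac{K_{f}}{\langle K_{f}\rangle}. $$
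\end{lem}

To see this, take $w=\partial/\partial s$ in (\ref{eq:def}). On $M_{f}$ we have $g=J_{f}/K_{f}$, which is positive, and $i_{w}\mu=K_{f}\,\vol$. Hence
$$ A(M_{f})=\int_{S}J_{f}^{\frac{1}{n+1}}K_{f}^{\frac{n}{n+1}}\,\vol\ ,\qquad V(M_{f})=\frac{1}{2n}\int_{S}K_{f}\,\vol, $$
and the lemma follows because $J_{0}=K_{0}=1$.

\section{The first variation}

In this section and the next, $\epsilon=\Vert f\Vert_{C^{2}(S)}$ is small, so that $M_{f}$ is pseudoconvex. The constants in the error terms depend only on $n$.

At the point $N$ we have $\partial f/\partial x_{n}=0$. So $df=(L_{v}f)\,\theta$ and $d^{c}f=-(L_{v}f)\,ds$, modulo the forms $dx_{a},dy_{a}$ with $a<n$. The product of any of the latter with $\omega^{n-1}$ is zero, and therefore
\begin{equation}\label{eq:three}
df\wedge\theta\wedge\omega^{n-1}=ds\wedge d^{c}f\wedge\omega^{n-1}=0\ ,\qquad df\wedge d^{c}f\wedge\omega^{n-1}=(L_{v}f)^{2}\,\sigma.
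\end{equation}
Let $\Delta=d^{*}d$ be the Laplacian of $S$ and let $\Delta_{H}=\Delta+L_{v}^{2}$ be the sub-Laplacian.

\begin{lem}\label{lem:linear}
$J_{f}=1+\frac{1}{2}\Delta_{H}f+O(\epsilon^{2})$.
\end{lem}

By (\ref{eq:J}),
$$ J_{f}\,\sigma=(ds-df)\wedge(\theta-d^{c}f)\wedge(\omega-dd^{c}f)^{n-1}. $$
Two of the three terms linear in $f$ vanish by (\ref{eq:three}). Using (\ref{eq:pole}), the remaining one at $N$ is
$$ -(n-1)\,ds\wedge\theta\wedge dd^{c}f\wedge\omega^{n-2}=-\frac{1}{2}\sum_{a<n}\left(\frac{\partial^{2}f}{\partial x_{a}^{2}}+\frac{\partial^{2}f}{\partial y_{a}^{2}}\right)\sigma. $$
Since $f$ does not depend on the radius, the sum over all $a\leq n$ is $-\Delta f$. For the same reason, applied in the $z_{n}$-plane, the term with $a=n$ is $L_{v}^{2}f$. So the sum over $a<n$ is $-\Delta_{H}f$, which proves the lemma.

\medskip

The function $\Delta_{H}f$ has mean value zero. Writing $f_{0}=f-\langle f\rangle$, we deduce that the normalised densities in Lemma \ref{lem:ratio} satisfy
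\begin{equation}\label{eq:jk}
j=1+\tfrac{1}{2}\Delta_{H}f_{0}+O(\epsilon^{2})\ ,\qquad k=1+2nf_{0}+O(\epsilon^{2}).
\end{equation}
Both factors in Lemma \ref{lem:ratio} are thus $1+O(\epsilon^{2})$, so the sphere is a critical point of $R$.

\section{The second variation}

The only further information that we need about $J_{f}$ is its mean value.

\begin{lem}\label{lem:mass}
$\langle J_{f}\rangle=1+\binom{n+1}{2}\Vert L_{v}f\Vert^{2}+O(\epsilon^{3})$.
\end{lem}

Let $X=(\bR/\bZ)\times S$ be the Hopf manifold, the compact complex manifold obtained by dividing $\bC^{n}\setminus\{0\}$ by the dilation $s\mapsto s+1$. If $F_{0},\dots,F_{n}$ are linear combinations of $s$ and $f$ then the forms $dF_{i}$ and $d^{c}F_{i}$ descend to $X$, and we can define
$$ E(F_{0},\dots,F_{n})=\frac{1}{\int_{X}\sigma}\ \int_{X}dF_{0}\wedge d^{c}F_{1}\wedge dd^{c}F_{2}\wedge\dots\wedge dd^{c}F_{n}. $$
This multilinear form is {\it symmetric}. The symmetry in $F_{2},\dots,F_{n}$ is evident. We can exchange $F_{0}$ and $F_{1}$ because only the $(1,1)$ part of $dF_{0}\wedge d^{c}F_{1}$ contributes, and this is $i(\partial F_{0}\wedge\db F_{1}+\partial F_{1}\wedge\db F_{0})$. We can exchange $F_{1}$ and $F_{2}$ by applying Stokes' Theorem on $X$ to the form
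$$ dF_{0}\wedge d^{c}F_{1}\wedge d^{c}F_{2}\wedge dd^{c}F_{3}\wedge\dots\wedge dd^{c}F_{n}. $$
Now $\langle J_{f}\rangle=E(s-f,\dots,s-f)$, so the binomial theorem gives
$$ \langle J_{f}\rangle=1-(n+1)\,E(f,s,\dots,s)+\binom{n+1}{2}E(f,f,s,\dots,s)+O(\epsilon^{3}). $$
By (\ref{eq:three}), $E(f,s,\dots,s)=0$ and $E(f,f,s,\dots,s)=\Vert L_{v}f\Vert^{2}$. This proves the lemma.

\medskip

Let $h^{p,q}$ be the space of restrictions to $S$ of harmonic polynomials which are homogeneous of degree $p$ in $z$ and of degree $q$ in $\oz$. We recall the standard facts that $L^{2}(S)$ is the orthogonal sum of the $h^{p,q}$ for $p,q\geq 0$ (see \cite[Chapter 12]{kn:R}), and that $\Delta$ acts on spherical harmonics of degree $d$ as $d(d+2n-2)$. Write $f_{pq}$ for the component of $f$ in $h^{p,q}$.

\begin{thm}[Donaldson--Lehmann; Barrett--Hammond for $n=2$]\label{thm:main}
As $f\rightarrow 0$ in $C^{2}(S)$ we have $R(M_{f})=R(S)\left(1+Q(f)+O(\Vert f\Vert_{C^{2}}^{3})\right)$, where
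\begin{align}
Q(f)&=\frac{n}{2}\,\Vert L_{v}f\Vert^{2}-\frac{n}{2(n+1)^{2}}\left\Vert\tfrac{1}{2}\Delta_{H}f_{0}-2nf_{0}\right\Vert^{2}\label{eq:squares}\\
&=-\frac{2n}{(n+1)^{2}}\sum_{p+q>0}(p-1)(q-1)(p+n)(q+n)\,\Vert f_{pq}\Vert^{2}.\label{eq:spectrum}
\end{align}
\end{thm}

For the proof, we use Taylor's formula for the weighted geometric mean of two numbers $j,k$ near $1$:
$$ j^{\frac{1}{n+1}}k^{\frac{n}{n+1}}=\frac{j+nk}{n+1}-\frac{n}{2(n+1)^{2}}\,(j-k)^{2}+O\left(\vert j-1\vert^{3}+\vert k-1\vert^{3}\right). $$
Apply this to the functions $j,k$ of Lemma \ref{lem:ratio} and take mean values. The first term has mean value {\it exactly} $1$, by the normalisation of $j$ and $k$. In the second we need only the linearisations (\ref{eq:jk}). Thus
$$ \left\langle j^{\frac{1}{n+1}}k^{\frac{n}{n+1}}\right\rangle=1-\frac{n}{2(n+1)^{2}}\left\Vert\tfrac{1}{2}\Delta_{H}f_{0}-2nf_{0}\right\Vert^{2}+O(\epsilon^{3}). $$
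By Lemma \ref{lem:mass}, the other factor in Lemma \ref{lem:ratio} is $1+\frac{n}{2}\Vert L_{v}f\Vert^{2}+O(\epsilon^{3})$. Multiplying the two gives the expansion, with $Q$ as in (\ref{eq:squares}).

It remains to factorise this difference of squares. On $h^{p,q}$ the operator $L_{v}$ acts as $i(p-q)$, and so $\Delta_{H}=\Delta+L_{v}^{2}$ acts as $4pq+2(n-1)(p+q)$. Put $\alpha=(p-1)(q+n)$ and $\beta=(q-1)(p+n)$. Then on $h^{p,q}$
$$ (n+1)L_{v}=i(\alpha-\beta)\ ,\qquad \tfrac{1}{2}\Delta_{H}-2n=\alpha+\beta. $$
Since $(\alpha-\beta)^{2}-(\alpha+\beta)^{2}=-4\alpha\beta$, Parseval's identity turns (\ref{eq:squares}) into (\ref{eq:spectrum}). This completes the proof of the theorem.

\medskip

Formula (\ref{eq:spectrum}) is equation (8) of \cite{kn:DL}, together with the overall factor stated there. (Our norms use the measure of total mass $1$.) Extending $Q$ to a Hermitian form on complex-valued functions, we read off that it is
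\begin{itemize}
\item negative on $h^{p,q}$ for $p,q\geq 2$;
\item zero on the constants and on all the $h^{p,1}$ and $h^{1,q}$;
\item positive on $h^{p,0}$ and $h^{0,p}$ for $p\geq 2$.
\end{itemize}
As observed in \cite{kn:DL}, the last two cases are the directions given by holomorphic deformations. Indeed a holomorphic vector field $(P_{1},\dots,P_{n})$, homogeneous of degree $p$, has normal component ${\rm Re}\sum P_{a}\oz_{a}$ along $S$. If $D=\sum\partial P_{a}/\partial z_{a}$ then $\sum P_{a}\oz_{a}-\vert z\vert^{2}D/(n+p-1)$ is harmonic, so the restriction of $\sum P_{a}\oz_{a}$ lies in $h^{p,1}\oplus h^{p-1,0}$ (the second summand being absent if $p=0$). Conversely, every element of $h^{p,1}$ has the form $\sum P_{a}\oz_{a}$, and we obtain any $P\in h^{p-1,0}$ by taking $P_{a}=z_{a}P$.

\section{Circle-invariant hypersurfaces}

Applying H\"older's inequality in Lemma \ref{lem:ratio} shows that, for any pseudoconvex radial graph,
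\begin{equation}\label{eq:holder}
R(M_{f})\leq\langle J_{f}\rangle^{\frac{1}{n+1}}\,R(S).
\end{equation}
This is the mechanism behind the global results for circle-invariant hypersurfaces in \cite[Section 4.3]{kn:BH} and \cite[Proposition 3]{kn:DL}. The latter is stated for the connected component of the standard embedding in the space of equivariant pseudoconvex embeddings. That restriction can be dropped.

\begin{prop}
If the pseudoconvex hypersurface $M=\partial\Omega$ is the image of an $S^{1}$-equivariant embedding $m:S\rightarrow\bC^{n}$, then $R(M)\leq R(S)$.
\end{prop}

We begin by showing that $M$ is a radial graph. Being injective and equivariant, $m$ does not take the value $0$. The map $m/\vert m\vert:S\rightarrow S$ commutes with the antipodal map, so it has odd degree by Borsuk's theorem. Hence $0\in\Omega$.

Choose an $S^{1}$-invariant defining function $F$, and suppose that a ray from the origin is tangent to $M$ at $z$. Then the whole complex line $\bC z$ is tangent to $M$ at $z$. On this line $F$ depends only on $s$, so the positivity of the Levi form gives $\partial^{2}F/\partial s^{2}>0$ at $z$. The points of the ray just before $z$ therefore lie outside $\Omega$. It follows that each ray is transverse to $M$ at the {\it first} point where it meets $M$. By the implicit function theorem and the compactness of $M$, these first points form a smooth graph $M_{f}$. This is open and closed in $M$, so $M=M_{f}$, and clearly $L_{v}f=0$.

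Now $d^{c}f$, like $d^{c}s$, is invariant under dilations and vanishes on $\partial/\partial s$, so both forms are pulled back from $S$. The integrand of any $E(f,F_{1},\dots,F_{n})$ is then a $2n$-form pulled back from $S$, and hence is zero. By the symmetry of $E$ we get $\langle J_{f}\rangle=E(s,\dots,s)=1$, and the proposition follows from (\ref{eq:holder}).

\end{document}
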